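\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remk}[thm]{Remark}

\def\A{\mathbf{A}}
\def\C{\mathbf{C}}
\def\G{\mathbf{G}}
\def\N{\mathbf{N}}
\def\P{\mathbf{P}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\T{\mathbf{T}}
\def\Z{\mathbf{Z}}
\def\F{\mathcal{F}}
\def\GG{\mathcal{G}}
\def\L{\mathcal{L}}
\def\M{\mathcal{M}}
\def\O{\mathcal{O}}
\def\SS{\mathcal{S}}
\def\TT{\mathcal{T}}
\def\V{\mathcal{V}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\bu{\mathbf{u}}
\def\fr{{f\!r}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\dlog}{dlog}

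\begin{document}

\title{Murphy's Law for toric vector bundles on threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every singularity type of finite type over $\Q$ appears in the moduli of rank three toric vector bundles on smooth projective toric threefolds. Neither the rank nor the dimension can be lowered. If the rank is allowed to vary, the threefold may be fixed in advance, and may be $\P^3$. The proof realizes gluing equations of Neumann--Zagier type by planar incidence conditions, and then uses a Darboux theorem for $K_2$ to show that such equations have arbitrary singularities.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A toric vector bundle is described by a collection of flags, one for each ray of a fan, and two flags interact only when their rays lie in a common cone. One therefore expects the dimension of the fan to limit the complexity of the moduli. The purpose of this paper is to determine, in characteristic zero, the ranks and dimensions in which these moduli have arbitrary singularities.

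Payne \cite{Payne} constructed the fine moduli schemes $\M^\fr_\Psi$ of framed toric vector bundles with fixed equivariant Chern class. He proved that in rank three they satisfy Murphy's Law, in the sense of Vakil \cite{Vakil}, on smooth quasi-affine toric varieties and on $\Q$-factorial quasiprojective toric fourfolds, and he raised the question of projective varieties. N{\o}dland \cite{Nodland} answered it, using smooth projective toric varieties of unbounded dimension. Both proofs place an arbitrary incidence graph in the fan and apply Mn\"ev's Universality Theorem. This method is not available on a threefold, where the graph of the fan is planar. Schmiermann \cite{Schmiermann} met the same obstacle for the torus fixed locus in the Quot scheme of points of $\O^{\oplus r}$ on $\A^d$. He proved Murphy's Law for $d \geq 4$ and $r \geq 3$, and left the case $d=3$ open.

We settle the three-dimensional case in characteristic zero. Say that a scheme satisfies \emph{Murphy's Law over $\Q$} if every singularity type of finite type over $\Spec \Q$ appears on its base change to $\Q$. As in \cite{Payne}, the moduli scheme of bundles on a class of varieties means the disjoint union over all varieties in the class and all equivariant Chern classes.

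\begin{thm} \label{main}
Murphy's Law over $\Q$ holds for each of the following.
\begin{enumerate}
\item The moduli scheme of framed rank three toric vector bundles on smooth projective toric threefolds.
\item The moduli scheme of framed toric vector bundles of all ranks on any one smooth projective toric threefold, such as $\P^3$.
\item The $\G_m^3$-fixed locus in the Quot scheme of points of $\O^{\oplus 3}$ on $\A^3$.
\end{enumerate}
\end{thm}

\noindent The singularities are arbitrary. They need not be reduced, isolated, or complete intersections, and they are obtained exactly, up to smooth factors. The first part of the theorem is sharp.

\begin{cor} \label{sharp}
The moduli scheme of framed rank $r$ toric vector bundles on smooth projective toric $n$-folds satisfies Murphy's Law over $\Q$ if and only if $r \geq 3$ and $n \geq 3$.
\end{cor}

The proof does not use Mn\"ev's theorem. Its place is taken by \emph{gluing schemes}, which are cut out by monomial equations in variables $z_j$ and $1-z_j$ whose exponents satisfy a symplectic condition. In Section~\ref{constructing} we show that every singularity of a gluing scheme occurs in the moduli of rank three bundles on threefolds. In Section~\ref{singularities} we show that gluing schemes have all singularities. The main technical result there is Theorem~\ref{darboux}, which writes certain classes in $K_2$ of a singular local ring as sums of the least possible number of symbols. Section~\ref{Murphy} combines the two halves.

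\begin{remk}
Unlike the theorems of Payne, N{\o}dland, and Schmiermann, ours is not a statement over $\Spec \Z$. Spreading out shows that, for each scheme $Y$ of finite type over $\Z$, the spaces in Theorem~\ref{main} contain all singularities of $Y$ away from finitely many primes. We prove nothing at the remaining primes.
\end{remk}

\section{Preliminaries}

Here we fix notation and state the results from the literature that we need.

\subsection{Notation}

We work over the field $k \subset \C$ of algebraic numbers. Differentials over $k$ are the same as differentials over $\Q$. For a local ring $A$, we write $A\<s\>$ for the henselization of the polynomial ring $A[s]$ at the origin of the closed fiber.

A \emph{germ} is a scheme $Y$ of finite type over $k$ with a closed point $y$. It \emph{occurs} on a scheme $Z$ if, for some closed point $z$, the completions of $\O_{Y,y}$ and $\O_{Z,z}$ become isomorphic over $k$ after adjoining finitely many power series variables to each. This relation is transitive.

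Let $\Delta$ be a fan, and let $\Psi = \{\bu(\sigma)\}$ assign to each cone a multiset of $r$ integral linear functions, compatibly with restriction. Write $v_\rho$ for the primitive generator of a ray $\rho$. By \cite[Section 3]{Payne}, which builds on \cite{Klyachko}, the fine moduli scheme $\M^\fr_\Psi$ parametrizes decreasing filtrations $E^\rho(i)$ of $k^r$, one for each ray, such that
\begin{equation} \label{rank}
\dim \bigcap_l E^{\rho_l}(i_l) = \# \{ u \in \bu(\sigma) \mid u(v_{\rho_l}) \geq i_l \mbox{ for all } l \}
\end{equation}
whenever the $\rho_l$ are rays of a cone $\sigma$. The scheme structure comes from reading (\ref{rank}) as a condition on the rank of $k^r \to \bigoplus_l k^r/E^{\rho_l}(i_l)$.

\subsection{Symbols}

For a commutative ring $A$, put $K(A) = K_2(A) \otimes \Q$. Two units have a symbol $\{a,b\} \in K(A)$. It is bimultiplicative and alternating, and $\{a,1-a\}=0$ when $1-a$ is also a unit. The Dennis trace gives a natural map $\dlog\colon K(A) \to \Omega^2_A$ for $\Q$-algebras, which we normalize to take $\{a,b\}$ to $\dlog a \wedge \dlog b$. We use two theorems of van der Kallen.

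\begin{itemize}
\item[(K1)] If $A$ is a semilocal $\Q$-algebra, then $K(A)$ is the quotient of $\bigwedge^2 (A^\times \otimes \Q)$ by the span of the elements $a \wedge (1-a)$ \cite{vdK77}.
\item[(K2)] If $A$ is a local $\Q$-algebra, then the kernel of $K(A[\epsilon]/\epsilon^2) \to K(A)$ is isomorphic to $\Omega^1_A$, with $\{1+a\epsilon,b\}$ corresponding to $a \dlog b$ \cite{vdK71, Bloch}.
\end{itemize}

Suppose $A$ is a henselian local $k$-algebra with residue field $k$. Units have roots of all orders, so by (K1) every element of $K(A)$ is a sum of symbols. Likewise, for a proper ideal $\n$, every element of the kernel of $K(A) \to K(A/\n)$ is a sum of symbols $\{1+\nu,b\}$ with $\nu \in \n$. If $\n^2=0$ and $\nu \in \n$, then substituting $\nu$ for $\epsilon$ in (K2) gives an additive map
\[
\Phi_\nu\colon \Omega^1_A \to K(A), \qquad \Phi_\nu(a \dlog b) = \{1+a\nu, b\},
\]
which kills $\n\Omega^1_A$. In particular, for $\nu,\nu' \in \n$,
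\begin{equation} \label{balanced}
\{1+a\nu, 1+\nu'\} = \Phi_\nu(a\, d\nu') = \{1+\nu, 1+a\nu'\}.
\end{equation}

\begin{lem} \label{excision}
Let $F$ be a localization of a ring $A$, let $B = F \oplus J$ be an augmented $F$-algebra, and let $A' = A \times_F B = A \oplus J$. Then $K(A') \to K(A) \oplus K(B)$ is injective.
\end{lem}

\begin{proof}
The sequence $0 \to A' \to A \oplus B \to F \to 0$ is exact, and $B$ is a localization of $A'$, so $B \otimes^{L}_{A'} B = B$. Under these hypotheses, \cite[Theorem 2]{Tamme} gives a Mayer--Vietoris sequence in $K$-theory. The map $K_3(B) \to K_3(F)$ is split surjective, and the lemma follows.
\end{proof}

Let $A$ be essentially of finite type over $k$. Call a form $\alpha \in \Omega^1_A$ \emph{null} if it pulls back to zero under every homomorphism from $A$ to a field.

\begin{lem} \label{null}
There is an additive map $\alpha \mapsto [\alpha]$ from null forms to $K(A)$, natural in $A$, such that $\dlog [\alpha] = d\alpha$.
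\end{lem}

\begin{proof}
For a theory $H$, let $\F_H$ be the homotopy fiber of the map from $H$ to its $cdh$-fibrant version. Corti\~nas, Haesemeyer, and Weibel prove that the Chern character and Connes' operator induce natural isomorphisms
\[
\pi_2\F_K \xrightarrow{\sim} \pi_2\F_{HN} \xleftarrow{\sim} \pi_1\F_{HC}
\]
\cite[Theorem 1.6]{CHW}. They also prove that the weight one part of $cdh$-fibrant Hochschild homology has $\pi_n = H^{1-n}_{cdh}(-,\Omega^1)$ \cite[Theorem 2.2]{CHW}. Hence the kernel of $\Omega^1_A \to H^0_{cdh}(\Spec A,\Omega^1)$ is a natural summand of $\pi_1\F_{HH}(A)$. A null form lies in this kernel, because it vanishes on a $cdh$ cover by regular schemes.

Let $[\alpha]$ be the image of $\alpha$ under $\pi_1\F_{HH} \to \pi_1\F_{HC} \cong \pi_2\F_K \to K_2(A)$. The Chern character lifts the Dennis trace, and Connes' operator induces $d$ on forms, up to nonzero constants \cite[Sections 2.3 and 8.4]{Loday}. After rescaling, $\dlog[\alpha]=d\alpha$.
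\end{proof}

\subsection{Historical background}

The connection between three-dimensional toric moduli problems and intersection graphs of connected sets in the plane is due to Schmiermann \cite{Schmiermann}. Our Proposition~\ref{quot} is a case of his results, and Proposition~\ref{fan} is its analogue for fans. Assembling incidence configurations from instances of Menelaus' theorem is a classical technique; see \cite{FP} for a recent systematic treatment.

The colored diagrams of Section~\ref{diagrams} are a multiplicative form of planar electrical networks. Lam and Pylyavskyy \cite{LP} identified the Lie algebra generated by the basic operations on networks with a symplectic Lie algebra, and Jekel \cite[Section 8]{Jekel} realized Lagrangian subspaces by networks over a field. Lemma~\ref{transvections} is a version of these facts.

The symplectic structure of the gluing equations of hyperbolic three-manifolds was found by Neumann and Zagier \cite{NZ}. Its expression in terms of $K_2$ is developed in \cite{DGG}. Our use of Hensel's Lemma with bounded denominators follows the method of Tougeron and Elkik \cite{Elkik}.

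\section{Constructing the moduli spaces} \label{constructing}

We introduce four classes of schemes. Those in the first class are moduli schemes of toric vector bundles, and every germ in each later class occurs in the preceding one.

\subsection{Strings and rank conditions}

A \emph{string} is a connected finite union of closed segments in $\R^2$ with rational endpoints.

\begin{defn}
A string configuration $\SS$ consists of finitely many pairwise disjoint strings $P_i$, called point strings, and finitely many pairwise disjoint strings $L_j$, called line strings. The scheme $C_\SS$ parametrizes points $p_i$ and lines $\ell_j$ in $\P^2$ such that $p_i \in \ell_j$ whenever $P_i$ meets $L_j$.
\end{defn}

\noindent No other conditions are imposed. In particular, the points and lines need not be distinct.

\begin{prop} \label{fan}
Each $C_\SS$ is isomorphic to a moduli scheme $\M^\fr_\Psi$ of rank three bundles on a smooth projective toric threefold.
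\end{prop}

\begin{proof}
Place $\SS$ in the plane at height one in $\R^3$. Cut the fan of $\P^3$ by finitely many rational planes so that the cone over each string is a union of cones. Take a smooth projective refinement, and let $\Delta$ be its barycentric subdivision, which is again smooth and projective. A cone of $\Delta$ corresponds to a chain of cones of the refinement. So if several strings each contain a ray of one cone of $\Delta$, they all contain the ray given by the smallest member of the chain.

Let $\varphi_P$ be the piecewise linear function whose value at $v_\rho$ is $1$ if $\rho$ meets a point string, and $0$ otherwise. Define $\varphi_L$ in the same way for line strings. Let $\bu(\sigma)$ consist of the restrictions to $\sigma$ of
\[
\varphi_P + \varphi_L \ \geq \ \varphi_L \ \geq \ 0.
\]
The flag at $\rho$ then includes a point of $\P^2$ exactly when $\rho$ meets a point string, and a line exactly when $\rho$ meets a line string. Since the three functions are totally ordered, the conditions (\ref{rank}) say that any two subspaces attached to rays of one cone are nested. Thus the point is constant along each $P_i$, the line is constant along each $L_j$, and the remaining conditions are $p_i \in \ell_j$ for $P_i \cap L_j \neq \emptyset$.
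\end{proof}

\subsection{Menelaus equations}

A \emph{row} of length $n \geq 1$ is a tuple $(a_0,\ldots,a_{2n})$ of points of $\A^1$ whose \emph{colors} $c_i = (-1)^i(a_i-a_{i-1})$ are invertible and satisfy
\begin{equation} \label{menelaus}
c_1c_3\cdots c_{2n-1} = c_2c_4\cdots c_{2n}.
\end{equation}
Fix a finite sequence of lengths, and an order-preserving partial matching between the positions in each row and the positions in the next. The associated \emph{Menelaus scheme} parametrizes sequences of rows of these lengths in which matched entries are equal.

\begin{prop} \label{rings}
Every germ of a Menelaus scheme occurs on some $C_\SS$.
\end{prop}

\begin{proof}
We describe $\SS$ using curves, which can be replaced by rational polygonal paths. Draw concentric circles bounding one annulus for each row, in order. These circles are line strings.

Across the annulus of a row of length $n$, draw disjoint paths from the inner circle to the outer circle, labeled $\infty,0,1,\ldots,2n$ in cyclic order. Arrange that paths in consecutive annuli share an endpoint exactly when their labels are matched or are both $\infty$. This is possible because the matchings preserve order. A path with odd label or label $\infty$ is a point string. A path with even label is divided into three closed pieces, which are a point string, a line string, and a point string. Point strings that share an endpoint are merged.

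Finally, draw two more concentric circles inside each annulus, crossing every path once and crossing the even paths in their middle pieces. On these two circles, take a short closed arc around each even crossing as a point string, and take the closures of the complementary arcs as line strings.

The innermost circle and the string labeled $\infty$ give a $GL_3$-equivariant map from $C_\SS$ to the flag variety, which is a locally trivial fibration. So it suffices to study one fiber. We take the line $\ell$ of the innermost circle to be the line at infinity of $\A^2$, and $\infty$ to be the vertical direction. Other points of $\ell$ are identified with their slopes.

Consider an annulus whose inner circle carries the line $\ell$. Write $a_i \in \ell$ for the point at the inner end of path $i$. For even $i$, write $s_i$ for the line in the middle of the path, and $Q_i,Q_i' \in s_i$ for the points of the two short arcs. Impose the open conditions
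\[
a_i \neq \infty, \qquad a_i \neq a_{i+1}, \qquad Q_i,Q_i' \notin \ell, \qquad Q_0 \neq Q_0'.
\]
The line of the outer circle contains $\infty$ and $a_1$, so it is $\ell$. The point at the outer end of an even path is $\ell \cap s_i = a_i$. These conclusions hold for points of $C_\SS$ with values in any scheme. By induction, every boundary circle carries $\ell$, and matched entries agree.

Project $s_0$ to $s_2$ in the direction $a_1$, then to $s_4$ in the direction $a_3$, and so on, and return from $s_{2n}$ to $s_0$ vertically. The composite is an affine automorphism of $s_0$ with linear part
\[
\lambda = \prod_{i=1}^n \frac{a_{2i-2}-a_{2i-1}}{a_{2i}-a_{2i-1}} = \prod_{i=1}^n \frac{c_{2i-1}}{c_{2i}}.
\]
The conditions on the first extra circle say that the $Q_i$ form a closed polygon with sides in the directions $a_1,a_3,\ldots,a_{2n-1},\infty$, where sides of length zero are allowed. Since $a_1 \neq \infty$, such polygons form a vector bundle over the space of tuples $(a_i)$. The polygon determines the lines on that circle and the lines $s_i$.

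The data on the second extra circle are determined by a second fixed point $Q_0' \neq Q_0$ of the automorphism. The equation for it is $(\lambda-1)(Q_0'-Q_0)=0$, which is equivalent to (\ref{menelaus}) and leaves $Q_0'$ free in $s_0 \smallsetminus \{a_0, Q_0\}$. Therefore an open subscheme of the fiber is smooth and surjective over the Menelaus scheme.
\end{proof}

\subsection{Colored diagrams} \label{diagrams}

Let $\T_n = (\G_m^2)^n$, with coordinates $(z_j,w_j)$, and put
\[
\kappa_n = \sum_{j=1}^n \{z_j,w_j\}, \qquad \omega_n = \dlog\kappa_n, \qquad \Gamma^{\pm} = \{w=(1-z)^{\pm1}\} \subset \T_1.
\]
A \emph{box} is a rectangle with two lower ends and two upper ends, labeled by one of the following subvarieties of $\T_1$, called its \emph{law}:
\[
\T_1, \qquad \{z=1\}, \qquad \Gamma^\pm, \qquad \{w=z^{\pm2},\ z\neq1\}.
\]
A \emph{diagram} is a finite collection of disjoint boxes in the plane, possibly rotated, whose ends are joined in pairs by disjoint arcs. Closed arcs are allowed. A \emph{coloring} assigns an element of $\G_m$ to each arc so that, at each box, the lower ends have colors $(c,cz)$ and the upper ends have colors $(cw,czw)$, from left to right, with $(z,w)$ in the law of the box.

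\begin{prop} \label{colorings}
The product of $\A^1\times\G_m$ with the scheme of colorings of a diagram is a Menelaus scheme.
\end{prop}

\begin{proof}
We pass from one row to the next by deleting and inserting entries, matching all others. Comparing (\ref{menelaus}) for the two rows gives the following operations on colors. Each can also be performed in reverse.
\begin{enumerate}
\item Delete $a_0$ and append an entry. The new colors are $-(c_2,\ldots,c_{2n},c_1)$.
\item Append two entries. This appends two equal colors, whose common value is free. The reverse operation forces the last two colors to be equal and removes them.
\item Replace the last two entries by new ones. This multiplies the last two colors by a free scalar $w$.
\item Delete $a_{2n-1}$ and append an entry. If the last two colors are $(c,cz)$, this requires $z\neq1$ and multiplies them by $1-z$.
\item Delete $a_1$ and prepend an entry. If the first two colors are $(c,cz)$, this requires $z\neq1$ and multiplies them by $1-z^{-1}$.
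\end{enumerate}
Conjugating by powers of (1), we can perform the other operations at any position. The law $\T_1$ is then given by (3), the law $\{z=1\}$ by the reverse of (2) followed by (2), and the laws $\Gamma^\pm$ by (4) and its reverse. Since $(1-z)/(1-z^{-1})=-z$, combining (4) and (5) twice gives $w=z^{\pm2}$.

Move the diagram by an isotopy so that its boxes are upright, its arcs have finitely many maxima and minima, and all of these lie at different heights. Begin with a row of length one, which contributes the factor $\A^1\times\G_m$. Read the diagram from bottom to top, recording the colors on each horizontal line after the two initial colors. Each minimum, maximum, or box is realized by the operations above. Each new row is determined by its colors and the preceding row, and the proposition follows.
\end{proof}

\subsection{Gluing schemes}

\begin{defn}
A gluing scheme is a scheme-theoretic intersection
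\[
\GG = (V_1\times\cdots\times V_m)\cap H \ \subset \ \T_m,
\]
where each $V_j$ is $\T_1$, $\{z=1\}$, or $\Gamma^\pm$, and $H$ is an algebraic subgroup, possibly disconnected, whose Lie algebra is Lagrangian for $\sum D_j\dlog z_j\wedge\dlog w_j$. Here the $D_j$ are positive integers, and $D_j=1$ when $V_j=\Gamma^\pm$.
\end{defn}

\begin{prop} \label{gluing}
Every germ of a gluing scheme occurs on the scheme of colorings of a diagram.
\end{prop}

We need two lemmas. Let $\L=\{a\in\C \mid e^a\in k\}$, which is a vector space over $\Q$. Near a point $c_0$ of $\G_m$ we use the formal coordinate $\log(c/c_0)$. A \emph{tangle} is a piece of a diagram with two free lower ends and two free upper ends. For $r\in\Q$, put
\[
\theta_r(a,b) = \bigl(a+r(b-a),\ b+r(b-a)\bigr).
\]

\begin{lem} \label{tangle}
For $r\in\Q$ and $a,b\in\L$, there is a tangle with a coloring whose lower colors are $\exp(a,b)$ and whose upper colors are $\exp\theta_r(a,b)$, at which the scheme of colorings is formally smooth over the graph of $\theta_r$, in logarithmic coordinates.
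\end{lem}

\begin{proof}
First ignore the condition $z\neq1$, so that the boxes $w=z^{\pm2}$ give $\theta_{\pm2}$. Stacking tangles adds their exponents, and a quarter turn changes the exponent $r$ to $-1/r$. So we obtain the exponents $2q$, then $-1/2q$, and then all rational numbers. In these tangles the logarithms of the internal colors are $\Q$-linear functions of $a$ and $b$.

It remains to replace each box of exponent $r=\pm2$, with lower logarithms $(a,b)$, by a tangle that respects the condition $z\neq1$. Create a minimum between the two strands, giving logarithms $(a,t,t,b)$ with $t$ free. Apply $\theta_r$ to the left pair and to the right pair. Apply $\theta_{1/r}$, which is a rotated box, to the middle pair. Apply $\theta_r$ again to the left and right pairs. The result is
\[
\bigl(a+\mu,\ \ a+b-t+\mu,\ \ a+b-t+\mu,\ \ b+\mu\bigr), \qquad \mu=r(b-a).
\]
Joining the middle strands by a maximum therefore imposes no condition, and we obtain $\theta_r$ with one free parameter $t$. The values of $\log z$ at the five boxes are $t-a$, $b-t$, $\pm(a+b-2t)$, $b-t$, and $t-a$. Choose $t\in\L$ so that none of them is in $2\pi i\Z$.
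\end{proof}

Let $W\subset\Q^{2n}$ be the hyperplane $\sum(-1)^ic_i=0$, with the alternating form
\[
\omega=\sum_{i<j}(-1)^{i+j}\,dc_i\wedge dc_j.
\]
The vectors $f_i=e_i+e_{i+1}$, for $1\leq i<2n$, are a basis of $W$, and $\omega(c,f_i)=c_{i+1}-c_i$. So the radical of $\omega$ consists of the constant vectors, and the quotient $\overline W$ is symplectic with basis $f_1,\ldots,f_{2n-2}$. Applying $\theta_r$ in positions $i$ and $i+1$ is the transvection $c\mapsto c+r\,\omega(c,f_i)f_i$.

\begin{lem} \label{transvections}
These transvections, for $r\in\Q$, generate $Sp(\overline W)$.
\end{lem}

\begin{proof}
Call a vector good if all transvections along it lie in the subgroup they generate. Good vectors are preserved by this subgroup and by scaling. Hence, if $v$ and $v'$ are good and $\omega(v,v')\neq0$, their whole span is good. By induction on $j$, the vector $a_1f_1+\cdots+a_jf_j$ is good when all $a_i\neq0$, so a general vector is good. Any $v\neq0$ is the difference of two good vectors $v+v'$ and $v'$ with $\omega(v,v')\neq0$. So the subgroup contains all transvections, and these generate the symplectic group.
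\end{proof}

\begin{proof}[Proof of Proposition \ref{gluing}]
The isogeny $z_j\mapsto z_j^{D_j}$ does not change the germ, so we may assume that all $D_j=1$. Let $\h\subset\Q^{2m}$ be the rational Lie algebra of $H$.

Place boxes with laws $V_1,\ldots,V_m$ side by side, and bend their lower ends upward around their sides. The box $j$ emits four strands, with logarithms
\[
(t_j,\ \ t_j+\log w_j,\ \ t_j+\log z_j+\log w_j,\ \ t_j+\log z_j),
\]
where $t_j$ is free. Take $n=2m$. Vectors of this shape form a subspace $W'\subset W$, with a surjection $\pi\colon W'\to\Q^{2m}$ that forgets the $t_j$. Each block of four has alternating sum zero, so different blocks are orthogonal, and a direct computation in one block gives $\omega|_{W'}=\pi^*\omega_m$. Thus $\Lambda=\pi^{-1}(\h)$ is isotropic of dimension $2m$, and hence is maximal isotropic in $W$. By Lemma~\ref{transvections}, some product $g$ of our transvections takes $\Lambda$ to
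\[
\Lambda_0=\{c_1=c_2,\ c_3=c_4,\ \ldots\}.
\]

The given point of $H$ is the product of a torsion point and a point of the identity component. So its logarithm has a lift to $W'\otimes\L$ of the form $\xi+2\pi i\eta$, with $\xi\in\Lambda\otimes\L$ and $\eta\in W'$. Compose $g$ with a symplectic map that preserves $\Lambda_0$ and multiplies $W/\Lambda_0$ by a sufficiently divisible integer. Then $g\eta\in\Lambda_0+\Z^{4m}$.

Above the boxes, stack the tangles of Lemma~\ref{tangle} for the factors of $g$, starting from the logarithms $\xi+2\pi i\eta$. Close the strands in adjacent pairs. This gives a diagram with a coloring. Near that coloring, the closing arcs impose exactly the linear equations of $g^{-1}\Lambda_0=\pi^{-1}(\h)$. So the scheme of colorings is formally smooth over the given germ.
\end{proof}

\section{Singularities of gluing schemes} \label{singularities}

The main result of this section replaces Mn\"ev's theorem in our argument.

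\begin{thm} \label{universal}
Every germ over $k$ occurs on a gluing scheme.
\end{thm}

\noindent The idea is as follows. A relation among $n$ symbols can be spread out to a gluing scheme of dimension $n$. Given equations $g_i(x)$, there is an identity of two-forms
\[
\sum_i dy_i\wedge dg_i=\sum_j dp_j\wedge dx_j, \qquad \mbox{where } p_j=\sum_i y_i\,\partial g_i/\partial x_j,
\]
with exactly as many terms as there are variables $x_j$ and $y_i$. We convert it, modulo the square of the ideal $(g_i)$, into a relation among the same number of symbols.

\subsection{From relations to gluing schemes}

We say that $\GG$ is a gluing scheme \emph{over $\T_n$} if its first $n$ factors are $\T_1$, with a common weight $D$, and its other factors are $\Gamma^\pm$. In this case $\kappa_n$ pulls back to zero in $K(\O(\GG))$. Indeed, $\sum D_j\{z_j,w_j\}$ vanishes on $H$ by bimultiplicativity, and $\{z,w\}$ vanishes on $\Gamma^\pm$. We call $t\in\T_n(A)$ \emph{unramified} if the differentials of its coordinates generate $\Omega^1_A$.

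\begin{prop} \label{extension}
Let $A$ be a nonzero quotient of $k\<x_1,\ldots,x_d\>$, or the total ring of fractions of a reduced such quotient. Suppose $t\in\T_n(A)$ is unramified and $t^*\kappa_n=0$. Then $t$ factors through a gluing scheme $\GG$ over $\T_n$ which, at the image of each closed point of $\Spec A$, is a transverse intersection, smooth of dimension $n$, and unramified over $\T_n$.
\end{prop}

\begin{proof}
By (K1), after clearing denominators, $t$ lifts to an $A$-point of some product $V=\T_n\times\Gamma^\pm\times\cdots\times\Gamma^\pm\subset\T_m$ such that
\begin{equation} \label{wedge}
D\sum_{j\leq n}z_j\wedge w_j+\sum_{j>n}z_j\wedge w_j=0 \quad\mbox{in } \textstyle\bigwedge^2(A^\times\otimes\Q).
\end{equation}
Let $H_0\subset\T_m$ be the smallest algebraic subgroup containing this point. Its character group is the subgroup of $A^\times$ generated by the coordinates, so (\ref{wedge}) says that its Lie algebra $\h_0$ is isotropic.

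At a closed point of $\Spec A$, with residue field $F$, let $\g\subset F^{2m}$ be the tangent space to the product of the curves $\Gamma^\pm$, in logarithmic coordinates. It is isotropic, and it is the symplectic orthogonal of the tangent space to $V$.

Suppose that $\g\cap(\h_0)_F=0$ at each closed point. Then $\g\cap(\h_0^\perp)_F$ embeds as an isotropic subspace of $(\h_0^\perp/\h_0)_F$. Rational points are dense in the Lagrangian Grassmannian, so there is a rational Lagrangian $\h\supset\h_0$ with $\g\cap\h_F=0$ at each of the finitely many closed points. Let $H$ be generated by $H_0$ and the subtorus with Lie algebra $\h$. The equality $\g\cap\h_F=0$ says both that $V$ and $H$ are transverse and that $\GG=V\cap H$ is unramified over $\T_n$. The dimension of $\GG$ is $(m+n)-m=n$.

It remains to arrange that $\g\cap(\h_0)_F=0$. We may append a pair of factors $\Gamma^+\times\Gamma^-$, with the same value of $z$, without affecting (\ref{wedge}). The ring $A$ is a filtered colimit of finitely generated $\Q$-algebras along \'etale maps. So there is a map $A_0=\Q[y_1,\ldots,y_r]/(f_1,\ldots,f_q)\to A$ with $\Omega^1_{A_0}\otimes A=\Omega^1_A$, such that the images of the $y_i$ include all coordinates chosen so far. Adding integers to the other generators, we may assume that all $y_i$ map to units.

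Scale each $f_l$ so that it is a sum of monomials $\mu_1+\mu_2+\cdots$ with coefficients $\pm1$. Choose a positive integer $M$ such that all partial sums $M+\mu_1+\cdots+\mu_i$ are units in $A$. List the equalities $a+b=c$ given by the steps in these sums, together with $1+1=2,\ldots,(M-1)+1=M$. For each one, append a pair of factors with $z=a/c$.

Now let $\vartheta\in\g\cap(\h_0)_F$. It is a homomorphism from the group generated by the coordinates to $F$, and we extend it to $A^\times$. Put $\partial a=a\,\vartheta(a)\in F$. Then $\partial$ satisfies the Leibniz rule on units, and $\partial(\pm1)=0$. Tangency to $\Gamma^\pm$ means $z\,\vartheta(z)+(1-z)\,\vartheta(1-z)=0$, which gives $\partial a+\partial b=\partial c$ for each listed equality. Hence $\partial M=0$, and $\partial$ of each partial sum is computed from the $\partial y_i$ by the chain rule. The last partial sum for $f_l$ equals $M$, so $y_i\mapsto\partial y_i$ defines a derivation $A_0\to F$. This derivation kills the coordinates of $t$, because $\vartheta\in\g$. Since $t$ is unramified, it is zero. So $\vartheta$ vanishes on the $y_i$ and on all terms of the listed equalities, and therefore on all coordinates.
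\end{proof}

\subsection{A Darboux theorem for symbols}

Let $R=k\<x_1,\ldots,x_{2n}\>$, with maximal ideal $\m$.

\begin{thm} \label{darboux}
Let $\kappa\in K(R)$ be such that $\dlog\kappa$ is nondegenerate at the closed point. Let $I\subset\m$ be an ideal such that $\kappa$ vanishes in the residue field of every prime containing $I$. Then there is an unramified $t\in\T_n(R)$ such that $t^*\kappa_n=\kappa$ in $K(R/I)$.
\end{thm}

\noindent We first show how this implies Theorem~\ref{universal}.

\begin{proof}[Proof of Theorem \ref{universal}]
Let the germ be the origin in $Y\subset\A^n$, with ideal $J=(g_1,\ldots,g_s)$. Consider the map
\[
\mu\colon \A^n\times\A^s\to\A^{2n}, \qquad (x,y)\mapsto(x,p), \qquad p_j=\sum_i y_i\,\partial g_i/\partial x_j.
\]
The form $\alpha=\sum p_j\,dx_j$ satisfies $\mu^*\alpha=\sum y_i\,dg_i$. Let $Z\subset\A^{2n}$ be the union of the scheme-theoretic image of $\Spec k[x,y]/J^2$ with the first order neighborhood of the origin.

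The form $\alpha$ is null on $Z$. Indeed, each component of $Z_{red}$ is dominated by a component of $Y_{red}\times\A^s$, on which $\mu^*\alpha=0$. In characteristic zero, field extensions induce injections on differentials. So $\alpha$ vanishes at the generic points of $Z_{red}$, and hence on a resolution of singularities. Every field-valued point of $Z$ lifts to the resolution after a field extension.

Lemma~\ref{null} gives a class $[\alpha]$ on $Z$. It vanishes in every residue field, by naturality, and $\dlog[\alpha]=d\alpha$ is nondegenerate at the origin. Lift its germ to $K(k\<x,p\>)$. By Theorem~\ref{darboux}, there is an unramified $t\in\T_n(k\<x,p\>)$ with $t^*\kappa_n=[\alpha]$ on the henselization of $Z$. Pulling back to $B=k\<x,y\>/J^2$, we find
\[
(t\circ\mu)^*\kappa_n=\sum_i\,[y_i\,dg_i] \quad\mbox{in } K(B).
\]

The class $[y_i\,dg_i]$ is the image of the class $[y\,d\epsilon]$ on $k\<y\>[\epsilon]/\epsilon^2$, where $y$ is now a single variable. The latter vanishes at $\epsilon=0$, so by (K2) it equals $\{1+\epsilon h(y),1+y\}$ for some $h\in k\<y\>$. Applying $\dlog$ shows that $h(0)\neq0$. Put $u_i=1-g_ih(y_i)$. Then
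\[
(t\circ\mu)^*\kappa_n+\sum_{i=1}^s\{u_i,1+y_i\}=0 \quad\mbox{in } K(B).
\]
The corresponding point of $\T_{n+s}(B)$ is unramified, since $t \circ \mu$ accounts for the $dx_j$ and the units $1+y_i$ account for the $dy_i$. By Proposition~\ref{extension}, it factors through a gluing scheme $\GG$ that is smooth of dimension $n+s$ at the image of the origin.

The map $\widehat\O_\GG\to k[[x,y]]/J^2$ is surjective, and both rings have embedding dimension $n+s$. So it lifts to an isomorphism $\widehat\O_\GG\cong k[[x,y]]$. Under this isomorphism $z_{n+i}-1$ is congruent to a unit times $g_i$ modulo $J^2$. By Nakayama's Lemma, these $s$ elements generate $Jk[[x,y]]$. Now replace the factors $V_{n+1},\ldots,V_{n+s}$ of $\GG$ by $\{z=1\}$. The resulting gluing scheme has the same completed local ring as $Y\times\A^s$.
\end{proof}

It remains to prove Theorem~\ref{darboux}. We write $\kappa$ as a sum of $N\geq n$ symbols, and deform this expression until it lies in a subvariety of $\T_N$ on which $\kappa_N$ is a sum of $n$ symbols. The deformation comes from the vanishing of $\kappa$ at the generic points of $\Spec R/I$. The subvariety comes from induction on dimension.

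\begin{proof}[Proof of Theorem \ref{darboux}]
Replacing $I$ by $I\cap\m^2$, we may assume $I\subset\m^2$. Then the equality $t^*\kappa_n=\kappa$ in $K(R/I)$ forces $t$ to be unramified, as one sees by applying $\dlog$ at the closed point. So we need only show that $\kappa$ is a sum of $n$ symbols in $K(R/I)$. We use induction on $\dim R/I$.

\medskip
\noindent\emph{Step 1: Nilpotents.} Suppose $I\subset I'\subset\m^2$ with $I'^2\subset I$, and suppose $\kappa=\sum_{j\leq n}\{z_j,w_j\}$ modulo $I'$. Let $g_1,\ldots,g_s$ generate $I'$. In $K(R/I)$ we have
\[
\kappa-\sum_j\{z_j,w_j\}=\sum_i\Phi_{g_i}(\beta_i)
\]
for some $\beta_i\in\Omega^1_R$. Multiplying $z_j$ by $1+\sum_ia_{ij}g_i$ and $w_j$ by $1+\sum_ib_{ij}g_i$ adds $\sum_i\Phi_{g_i}(\beta_i')$ to $\sum_j\{z_j,w_j\}$, where
\[
\beta_i'=\sum_j\Bigl(a_{ij}\dlog w_j-b_{ij}\dlog z_j+a_{ij}\sum_lb_{lj}\,dg_l\Bigr).
\]
The conditions $\beta_i'=\beta_i$ are $2ns$ polynomial equations over $R$ in the $2ns$ unknowns $a_{ij}$ and $b_{ij}$. Modulo $\m$ they form an invertible linear system, because $dg_l\in\m\Omega^1_R$ and the forms $\dlog z_j,\dlog w_j$ are a basis. They have a solution by Hensel's Lemma.

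Repeating this argument reduces the theorem to the case $I=\sqrt I\cap\m^2$. If the dimension is zero, then $I=\m^2$. Since $\kappa$ vanishes in $K(k)$ and constants have zero differential, $\kappa$ is then a sum of symbols $\{1+\nu,1+\nu'\}$. By (\ref{balanced}) these symbols define an additive map from $\bigwedge^2_k(\m/\m^2)$, and each element of that space is a sum of $n$ decomposable elements. This begins the induction.

\medskip
\noindent\emph{Step 2: Linear algebra.} Now let $A=R/I$ have positive dimension. Its nilradical is killed by $\m$. So the ring $F$ obtained by inverting all elements outside the minimal primes is the total ring of fractions of $A_{red}$, and $\kappa=0$ in $K(F)$.

Write $\kappa=\tau^*\kappa_N$ with $\tau\in\T_N(R)$. Logarithmic coordinates identify the pullback of the tangent bundle of $\T_N$ with the symplectic module $R^{2N}$. Since $\dlog\kappa$ is nondegenerate, the image $\TT$ of $d\tau$ is a nondegenerate summand of rank $2n$, and $\tau$ is unramified. Put $e=N-n$.

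By Proposition~\ref{extension}, the point $\tau\in\T_N(F)$ lifts to a point $\sigma\in\GG(F)$ of a gluing scheme over $\T_N$. The tangent space to $\GG$ at $\sigma$ maps isomorphically onto a Lagrangian $\Lambda\subset F^{2N}$. Choose a Lagrangian summand $\ell\subset\TT^\perp$ with $\ell_F\cap\Lambda=0$. For this, fix a symplectic basis of $\TT^\perp$ and take a general rational Lagrangian. Taking orthogonals gives $\Lambda+(\TT\oplus\ell)_F=F^{2N}$. Let $b_1,\ldots,b_e$ be a basis for a complement to $\TT\oplus\ell$ in $R^{2N}$, and choose $v_i\in\Lambda$ with $v_i-b_i\in(\TT\oplus\ell)_F$.

\medskip
\noindent\emph{Step 3: Deforming $\tau$.} Let $S=A\<s_1,\ldots,s_e\>$. We construct an element $\delta\in\m$ outside the minimal primes of $A$, an integer $c\geq1$, and a point $\widetilde\tau=\tau\cdot(1+h)\in\T_N(S)$, with the product taken coordinatewise, such that
\begin{enumerate}
\item[(a)] $\widetilde\tau^*\kappa_N=\kappa$ in $K(S)$;
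\item[(b)] the entries of $h$ lie in $\delta S$, and the product of any two lies in $\delta^{c+1}S$;
\item[(c)] $h\equiv\delta^c\sum s_ib_i$ modulo $(\TT\oplus\ell)_S+\delta^{c+1}S^{2N}$.
\end{enumerate}

The product $\T_N\times\prod\Gamma^\pm$ containing $\GG$ is the complement of a hypersurface $f_0=0$ in an affine space. In it, $\GG$ is cut out by polynomials $f_1,\ldots,f_r$ with independent differentials at $\sigma$. Regard the $v_i$ as tangent vectors to $\GG$ in this affine space, and choose vectors $u_1,\ldots,u_r$ over $F$ dual to the $df_l$. Put
\[
\sigma(s,y)=\sigma+\sum s_iv_i+\sum y_lu_l.
\]
Then $f_l(\sigma(s,y))=y_l+q_l(s,y)$, with $q_l\in(s,y)^2F[s,y]$. So $\sigma(s,y)$ is a point of $\GG$ with values in the augmented $F$-algebra
\[
B=F[s,y]\bigl[f_0(\sigma(s,y))^{-1}\bigr]/(y_1+q_1,\ldots,y_r+q_r)=F\oplus J.
\]
Together with $\tau$, it defines a point $\tau'\in\T_N(A\oplus J)$. The class $\tau'^*\kappa_N-\kappa$ vanishes in $K(A)$. It also vanishes in $K(B)$, where both terms are zero. By Lemma~\ref{excision}, it vanishes in $K(A\oplus J)$. Since $K_2$ commutes with filtered colimits, $\tau'$ is defined and this class vanishes over a subalgebra $A''=A[j_1,\ldots,j_p]$ generated by finitely many elements of $J$.

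Write each $j_i$ as a polynomial in $s,y$ without constant term, divided by a power of $f_0(\sigma(s,y))/f_0(\sigma)$. Only finitely many elements of $F$ have now appeared as coefficients. Choose $\delta\in\m$, outside the minimal primes, so that all of them lie in $A[1/\delta]$. By flatness, the kernel of $S\to S\otimes_AF$ is killed by $\delta$. Hence $\delta S$ embeds in $S\otimes_AF$.

In what follows, $c_0$ denotes a sufficiently large constant that does not depend on $c$. For large $c$, the equations
\[
y_l+\delta^{-c}q_l(\delta^cs,\delta^cy)=0
\]
have nonlinear terms with coefficients in $\delta^{c-c_0}A$. By Hensel's Lemma they have a solution $y(s)$ with entries in $\delta^{c-c_0}S$. For large $c$, the substitution $(s,y)\mapsto(\delta^cs,\delta^cy(s))$ sends $f_0(\sigma(s,y))/f_0(\sigma)$ into $1+\delta S$, so it defines a homomorphism $B\to S\otimes_AF$. It also sends each $j_i$ into $\delta S$. It therefore induces a homomorphism of $A$-algebras $A''\to S$.

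Let $\widetilde\tau$ be the image of $\tau'$. Then (a) holds. After enlarging $c_0$, we have $h\equiv\delta^c\sum s_iv_i$ modulo $\delta^{2c-c_0}$, and $\delta^c(v_i-b_i)\in\delta^{c-c_0}(\TT\oplus\ell)_A$. Fix $c>2c_0$, large enough for the preceding paragraph. Then (b) and (c) hold.

\medskip
\noindent\emph{Step 4: The subvariety.} The ring $A_1=R/(I^2+(\delta^{c+2}))$ has smaller dimension than $A$. By induction there is $t_1\in\T_n(R)$ with $t_1^*\kappa_n=-\kappa$ in $K(A_1)$. Let $\ell_1,\ldots,\ell_e$ be a basis of $\ell$, and put
\[
A_2=A_1[\eta_1,\ldots,\eta_e]/(\eta)^2, \qquad \tau_2=\tau\cdot\Bigl(1+\sum\eta_i\ell_i\Bigr)\in\T_N(A_2).
\]
Write $(\ell'_{ij},\ell''_{ij})$ for the components of $\ell_i$ in the $j$th factor, and $(z_j,w_j)$ for the coordinates of $\tau$. Expanding the symbols gives
\[
\tau_2^*\kappa_N-\kappa=\sum_i\Phi_{\eta_i}\Bigl(\sum_j\ell'_{ij}\dlog w_j-\ell''_{ij}\dlog z_j\Bigr)+\sum_{i,l}\Bigl\{1+\eta_i\sum_j\ell'_{ij}\ell''_{lj},\ 1+\eta_l\Bigr\}.
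\]
The first sum vanishes because $\ell\perp\TT$. The matrix $\sum_j\ell'_{ij}\ell''_{lj}$ is symmetric because $\ell$ is isotropic, so the second sum vanishes by (\ref{balanced}).

Thus $\kappa_{N+n}$ vanishes at the point $(\tau_2,t_1)\in\T_{N+n}(A_2)$. The tangent space of $A_2$ has dimension $2n+e=N+n$, and $d\tau_2$ is injective on it. By Proposition~\ref{extension}, the point factors through a gluing scheme $\GG'$ that is smooth of dimension $N+n$ there. Comparing tangent spaces shows that the projection $\GG'\to\T_N$ is unramified at this point. On henselizations it is therefore a closed embedding, cut out by functions $\gamma=(\gamma_1,\ldots,\gamma_e)$ with independent differentials. On this subscheme $\kappa_N$ is a sum of $n$ symbols, because $\kappa_{N+n}$ vanishes on $\GG'$.

The equation $\gamma(\tau_2)=0$ says that $\gamma(\tau)$ and the vectors $d\gamma(\ell_i)$ have entries in $I^2+(\delta^{c+2})$, where $d\gamma$ is the derivative at $\tau$. Differentiating $\gamma(\tau)$ shows that $d\gamma(\TT)$ has entries in $I+(\delta^{c+1})$. So, over $A$, the surjection $d\gamma\colon A^{2N}\to A^e$ kills $\TT\oplus\ell$ modulo $\delta^{c+1}$. It follows that the matrix $U$ with columns $d\gamma(b_i)$ is invertible.

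\medskip
\noindent\emph{Step 5: Conclusion.} By (b) and (c),
\[
\gamma(\widetilde\tau)\equiv\gamma(\tau)+d\gamma(h)\equiv\delta^c\,Us \pmod{\delta^{c+1}}.
\]
Write $\gamma(\widetilde\tau)=\delta^c(Us+\delta\beta)$ with $\beta\in S^e$. By Hensel's Lemma, there is a local homomorphism of $A$-algebras $S\to A$ that kills $Us+\delta\beta$. The image of $\widetilde\tau$ is an $A$-point of $\{\gamma=0\}$. By (a), the class $\kappa_N$ pulls back to $\kappa$ at this point. Hence $\kappa$ is a sum of $n$ symbols in $K(A)$.
\end{proof}

\section{Murphy's Law on threefolds} \label{Murphy}

Theorem~\ref{universal}, with Propositions~\ref{gluing}, \ref{colorings}, and~\ref{rings}, gives the following statement about points and lines.

\begin{thm} \label{strings}
Every germ over $k$ occurs on $C_\SS$ for some string configuration $\SS$.
\end{thm}

To transfer this to a fixed threefold we pass through the Quot scheme. The next proposition is due to Schmiermann \cite{Schmiermann}, and we include a short proof.

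\begin{prop} \label{quot}
Each $C_\SS$ is isomorphic to an open and closed subscheme of the $\G_m^3$-fixed locus in the Quot scheme of points of $\O^{\oplus3}$ on $\A^3$.
\end{prop}

\begin{proof}
A fixed point is a graded submodule of finite colength. It is given by subspaces $E_u\subset k^3$, for $u\in\N^3$, with $E_u\subset E_{u+e_i}$. The same description holds in families, and fixing the dimensions $h(u)=\dim E_u$ defines an open and closed subscheme.

Write $|u|$ for the sum of the coordinates, and place $\SS$ in the interior of the triangle $|u|=1$. Join $u$ to each $u+e_i$. Under $u\mapsto u/|u|$, the graph on two consecutive levels becomes a honeycomb, whose mesh tends to zero as the level grows. So for large $d$ we can approximate each $P_i$ by a connected subgraph $P_i'$ on levels $d-1$ and $d$, and each $L_j$ by a connected subgraph $L_j'$ on levels $d+1$ and $d+2$, with $P_i'$ adjacent to $L_j'$ whenever $P_i$ meets $L_j$. Add to $P_i'$ the upper neighbors of its vertices on level $d-1$, and add to $L_j'$ the lower neighbors of its vertices on level $d+2$. If the approximation is close enough, disjoint strings give disjoint and nonadjacent subgraphs.

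Put $h=1$ on the $P_i'$ and $h=2$ on the $L_j'$. Elsewhere put $h(u)=0$ for $|u|\leq d$ and $h(u)=3$ for $|u|>d$. This function is nondecreasing, and the inclusions $E_u\subset E_{u+e_i}$ are exactly the conditions defining $C_\SS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that every germ over $k$ occurs on each of the three spaces. For (1) and (3), this follows from Theorem~\ref{strings} and Propositions~\ref{fan} and~\ref{quot}.

For (2), let $X$ be a smooth projective toric threefold, and choose an invariant chart $\A^3\subset X$. The germ occurs on the fixed locus at some finite length quotient $\O_X^{\oplus3}\to\F_0$. Write $\Def(\F)$ for the functor of equivariant deformations of an equivariant coherent sheaf $\F$. The completion of the fixed locus is smooth over $\Def(\F_0)$, because $H^1(X,\F_0)=0$.

For any such $\F$, choose an equivariant exact sequence
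\[
0\to\F'\to\V\to\F\to0,
\]
where $\V$ is a sum of copies of one sufficiently negative line bundle, with various linearizations. Serre vanishing gives $\Ext^1(\V,\F)=0$, and duality gives
\[
\Ext^2(\F,\V)\cong\Ext^1(\V,\F\otimes\omega_X)^*=0.
\]
Also $\Ext^1(\V,\V)=0$, since $H^1(X,\O_X)=0$. Hence $\Ext^1(\F',\V)=0$. So the surjection extends along any deformation of $\F$, and the inclusion extends along any deformation of $\F'$, automatically with flat cokernel. Taking weight zero parts makes the extensions equivariant. Thus the completed fixed locus of the Quot scheme of $\V$ is smooth over both $\Def(\F)$ and $\Def(\F')$.

Apply this construction three times, starting from $\F_0$. The third syzygy $\F_3$ is a toric vector bundle. Framings always extend, so the completion of $\M^\fr_\Psi$ at a framing of $\F_3$ is smooth over $\Def(\F_3)$. Two complete local rings that are smooth over the same deformation functor are both power series rings over its hull \cite{Schlessinger}. Therefore the germ occurs on $\M^\fr_\Psi$.

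Finally, let $\M$ be any of the three spaces, and let $y$ be a point of a scheme $Y$ of finite type over $\Q$. Choose a $k$-point $y'$ in the closure of $y$. The germ $(Y_k,y')$ occurs on $\M_k$. By Artin approximation \cite[Corollary 2.6]{Artin}, germs with isomorphic completions have a common \'etale neighborhood. So there is a scheme of finite type over $k$, smooth over both $Y_k$ and $\M_k$, whose image contains $y'$. This scheme and the two maps descend to a number field. We obtain a scheme of finite type over $\Q$ that is smooth over both $Y$ and $\M_\Q$. Its image in $Y$ is open and contains a specialization of $y$, so it contains $y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
Suppose $r>3$. In the proof of Proposition~\ref{fan}, let $\varphi$ be the piecewise linear function with value $1$ at every $v_\rho$, and use the $r$ functions
\[
\varphi+\varphi_P+\varphi_L,\quad \varphi+\varphi_L,\quad \varphi,\quad 0,\ \ldots,\ 0.
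\]
Every flag now includes a common three-dimensional subspace, so $\M^\fr_\Psi$ is a fiber bundle over the Grassmannian with fiber $C_\SS$. Pulling $\Psi$ back to $X\times\P^{n-3}$ does not change the moduli scheme. This proves Murphy's Law over $\Q$ for $r\geq3$ and $n\geq3$.

For $r\leq2$ the moduli schemes are smooth \cite[Section 4]{Payne}, and for $n\leq 1$ they are products of flag varieties. It remains to treat $n=2$. We claim that every irreducible component of $(\M^\fr_\Psi)_k$ is preserved by $\mathrm{Gal}(k/\Q)$.

A point of this scheme is a cyclic sequence of partial flags in which consecutive flags have prescribed relative positions. Refine them to complete flags, and join consecutive ones by minimal galleries. This shows that $\M^\fr_\Psi(k)$ is a finite union of images of sets of the following kind: sequences of complete flags $F_0,\ldots,F_m=F_0$, where $F_i$ differs from $F_{i-1}$ in exactly one prescribed dimension and has a prescribed position relative to $F_0$.

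The flags that agree with $F_{i-1}$ outside one dimension form a projective line. On this line the position relative to $F_0$ is constant away from a single point. So each of our sets, if nonempty, is an iterated bundle over the flag variety whose fibers are points, affine lines, or punctured affine lines. It is irreducible and Galois stable, which proves the claim.

Now let $f$ be a binary quartic over $\Q(\sqrt2)$ with distinct roots and $j$-invariant $\sqrt2$, and let
\[
Y=\Spec\Q(\sqrt2)[x,y]/\bigl((f)+(x,y)^5\bigr).
\]
The $j$-invariant can be read from the unique quartic equation of the tangent cone, and is unaffected by smooth factors. If the singularity type of $Y$ appeared on $\M^\fr_\Psi$, then $(\M^\fr_\Psi)_k$ would have a nonempty open subset on which this invariant is $\sqrt2$. On a conjugate open subset it would be $-\sqrt2$. By the claim these two open subsets meet, which is a contradiction.
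\end{proof}

\begin{remk}
The equivariant Chern classes used in Theorem~\ref{main}(1) are those of direct sums of three line bundles. Moreover, the fan in Proposition~\ref{fan} may be taken to refine any given projective fan in $\R^3$. So Theorem~\ref{main}(1) remains true if one allows only threefolds with an equivariant birational morphism to a fixed projective toric threefold.
\end{remk}

\end{document}
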